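\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{problem*}{Problem (P)}
\newtheorem*{fgb*}{Forbidden Geodesic Balls (FGB)}
\newtheorem*{gp*}{Gap Principle (GP)}
\newtheorem*{cp*}{Continuation Principle (CP)}
\newtheorem*{hp*}{Hemisphere Pattern (HP)}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A short classification of sphere-filling ropes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Which closed ropes cover the unit sphere without gaps or overlaps?
Gerlach and von der Mosel showed that each of them consists of two stacks
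of concentric semicircles, one in either hemisphere. We give a short,
self-contained proof. Away from finitely many points, the great arcs
normal to the rope prolong one another and never cross. From each
exceptional point they fan out over a whole hemisphere, and the sphere
has room for only two such hemispheres.
\end{abstract}

\section{The problem}\label{sec:1}

How much rope can one lay on a ball in a single layer? A rope that leaves
no part of the surface bare is surely as long as possible, and the seam
of a tennis ball suggests what it might look like. Remarkably, such a
perfect fit is possible only for a discrete set of thickness values, and
for each of these in only finitely many ways.

This was discovered by Gerlach and von der Mosel \cite{GvdMa,GvdMb}.
Their proof alternates between two rigidity statements, one of which
rests on the topology of arcs in a disk and on Brouwer's fixed point
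theorem. The same curves have recently appeared in Pimentel's work on
the mean distance to a spherical curve \cite{P26}, where the
classification is quoted, and in Sukhorebska's classification of the
equidistant decompositions of the plane and the sphere \cite{S26}. Her
approach draws on the structure theory of submetries \cite{KL22} and of
sets of positive reach. The proof given here needs none of these tools.
It uses the triangle inequality and the fact that any two great circles
meet.

Throughout, $\dist$ is the intrinsic distance on the unit sphere
$\Sp^2\subset\R^3$. As in \cite{GvdMa}, closed curves are simple and have
a continuously differentiable arclength parametrization, which is no
restriction for loops of positive thickness \cite{GMSvdM02}. The
\emph{thickness} of Gonzalez and Maddocks \cite{GM99} is
\[
\triangle[\gamma]:=\inf\{R(p,q,r):\ p,q,r\in\gamma
\text{ pairwise distinct}\},
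\]
where $R$ denotes the Euclidean circumradius. The opening question then
takes the following form.

\begin{problem*}
Given $\vartheta\in(0,\pi/2]$, maximize length among the closed curves
$\gamma\subset\Sp^2$ with $\triangle[\gamma]\ge\sin\vartheta$.
\end{problem*}

Write $d(z):=\dist(z,\gamma)$. A \emph{spoke} is a great arc of length
$\vartheta$ that leaves $\gamma$ at a right angle,
\[
\{p\cos t+N\sin t:\ 0\le t\le\vartheta\},
\]
where $p\in\gamma$ and $N$ is a unit vector orthogonal to $p$ and to the
unit tangent $T$ at $p$. We call $p$ its \emph{foot} and the other end its
\emph{tip}. Since a shortest arc to $\gamma$ arrives orthogonally, a point
$z$ with $d(z)\le\vartheta$ lies on a spoke, whose foot can be taken to be
any curve point nearest to $z$. The thickness bound enters through the
following property from \cite{GvdMa}.

\begin{fgb*}
If $\triangle[\gamma]\ge\sin\vartheta$, then the tip $c$ of every spoke
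satisfies $\dist(c,q)\ge\vartheta$ for all $q\in\gamma$.
\end{fgb*}

Indeed, let $q=ap+bT+eN\ne p$. The Euclidean distance from $q$ to the
tangent line at $p$ is $h=\sqrt{(1-a)^2+e^2}$. As $p'\to p$ along
$\gamma$, the law of sines gives $R(p,p',q)\to|q-p|^2/(2h)=(1-a)/h$. So
$h\sin\vartheta\le1-a$, which after squaring yields
$|e|\sin\vartheta\le(1-a)\cos\vartheta$. Therefore
$\ip cq=a\cos\vartheta+e\sin\vartheta\le\cos\vartheta$.

Now let $z$ lie on a spoke with foot $p$ and tip $c$. For every
$q\in\gamma$ we get
$\dist(z,q)\ge\dist(c,q)-\dist(c,z)\ge\dist(z,p)$. Equality throughout
puts $z$ on a great arc of length $\vartheta$ from $c$ to $q$, which
forces $q=p$ unless $z=c$. Thus
\begin{equation}\label{eq:spoke}
d(z)=\dist(z,p),\quad\text{and if $z\ne c$, then $p$ is the only nearest
curve point.}
\end{equation}

\section{The explicit solutions}\label{sec:2}

A curve with $\triangle[\gamma]\ge\sin\vartheta$ is called
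\emph{sphere-filling} if its tube
$\cT_\vartheta(\gamma):=\{z\in\Sp^2:d(z)<\vartheta\}$ has area $4\pi$.
For any curve of this thickness, the formula of Hotelling \cite{H39} and
Weyl \cite{W39} says that the tube has area $2\sin\vartheta$ times the
length of $\gamma$; see \cite[Proposition 1]{GvdMb} for the present
regularity. Hence, if a sphere-filling curve exists for a given
$\vartheta$, the solutions of (P) are exactly the sphere-filling curves.
This is our only use of the formula, and the classification does not
depend on it.

Let us recall the examples of \cite{GvdMa,GvdMb}. Fix a great circle with
angular coordinate $\alpha\in\R/2\pi\Z$, and let $\Sp^w$ and $\Sp^e$ be
the closed hemispheres it bounds. For $n\in\N$ and $k\in\Z$ put
$\vartheta=\vartheta_n:=\pi/(2n)$, and let $x$ and $y$ be the points with
$\alpha=0$ and $\alpha=2k\vartheta$. The zigzag function
\[
w(t):=\min_{j\in\Z}|t-(2j+1)\vartheta|
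\]
vanishes exactly at the odd multiples of $\vartheta$, and equals
$\vartheta$ exactly at the even ones. Define $\beta^{n,k}$ as the zero set
of
\begin{equation}\label{eq:model}
f(z):=\begin{cases}
w(\dist(x,z))&\text{for }z\in\Sp^w,\\
w(\dist(y,z))&\text{for }z\in\Sp^e.
\end{cases}
\end{equation}
On the common boundary both expressions equal $w(\alpha)$. So
$\beta^{n,k}$ consists of $n$ western semicircles about $x$ and $n$
eastern semicircles about $y$. Replacing $y$ by $-y$ changes nothing, so
only $k$ modulo $n$ matters.

Both stacks end orthogonally at the points $\alpha=(2j+1)\vartheta$,
$j\in\Z/2n\Z$, and therefore join up to form disjoint $C^1$ loops. A
western semicircle connects the label $j$ to $-1-j$, and an eastern one
connects $j$ to $2k-1-j$. Each of these moves changes the parity of $j$,
and one after the other they send $j$ to $j+2k$. The loops thus correspond
to the orbits of this shift on the even labels, and so
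\begin{equation}\label{eq:gcd}
\beta^{n,k}\text{ has exactly }\gcd(k,n)\text{ components.}
\end{equation}

\begin{theorem}[Explicit solutions \cite{GvdMa,GvdMb}]\label{thm:explicit}
For $n\in\N$ and each of the $\varphi(n)$ integers
$k\in\{0,\dots,n-1\}$ coprime to $n$, the set $\beta^{n,k}$ is a
sphere-filling closed curve of thickness $\sin\vartheta_n$, and hence a
solution of {\rm(P)}.
\end{theorem}

Here $\varphi$ is Euler's totient function. The next section uses only
\eqref{eq:model} and \eqref{eq:gcd}, but we include a proof for
completeness.

\begin{proof}
The function $f$ is $1$-Lipschitz, so $f\le d$. The spokes run along the
half great circles from $x$ to $-x$ in $\Sp^w$ and from $y$ to $-y$ in
$\Sp^e$. They cover the sphere, and their tips lie in the null set
$\{f=\vartheta\}$. So the tube has full area, and the conclusion of (FGB)
holds, and with it \eqref{eq:spoke}.

Suppose that a circle with center $z$ and spherical radius $r<\vartheta$
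contained three curve points. If $p$ is a critical point of $\ip z\cdot$
on the curve with $\dist(z,p)\le r$, then $z$ lies on a spoke with foot
$p$. By \eqref{eq:spoke}, $p$ is then the unique curve point nearest to
$z$. Hence none of the three points is critical, and the part of the
curve inside the circle has at least two components. Each of them contains
a critical point, which contradicts uniqueness. So the thickness is at
least $\sin\vartheta$, and the smallest semicircles give equality.
\end{proof}

\section{Classification of sphere-filling ropes}\label{sec:3}

Could a rope fill the sphere in some entirely different way? The main
theorem of \cite{GvdMa} says that it cannot.

\begin{theorem}[Classification of sphere-filling loops]\label{thm:main}
Let $\vartheta\in(0,\pi/2]$, and let $\gamma\subset\Sp^2$ be a closed
curve with $\triangle[\gamma]\ge\sin\vartheta$ and
$\area(\cT_\vartheta(\gamma))=4\pi$. Then there are $n\in\N$ and
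$k\in\{0,\dots,n-1\}$ with $\gcd(k,n)=1$ such that
$\vartheta=\vartheta_n$, $\triangle[\gamma]=\sin\vartheta_n$, and a
rotation carries $\gamma$ onto $\beta^{n,k}$.
\end{theorem}

The open set $\{d>\vartheta\}$ has area zero and is therefore empty. So
$d\le\vartheta$ everywhere, and \emph{every point of the sphere lies on a
spoke}. We show that spokes meet at an angle only in finitely many points,
the hubs (Part A), and that they line up along great circles everywhere
else (Part B). It follows that each hub determines $\gamma$ on an entire
hemisphere (Part C).

\medskip\noindent
{\bf A. Hubs.}\, Let $d(x)=\vartheta$, and consider the circle of
spherical radius $\vartheta$ about $x$. It meets $\gamma$ in the nonempty
closed set $\cS(x)$ of the feet of all spokes with tip $x$. The open arcs
of this circle that are complementary to $\cS(x)$ will be called
\emph{gaps}.

\begin{gp*}
Every gap is a semicircle.
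\end{gp*}

\emph{No gap is longer.} Let $u\perp x$ be a unit vector. For small
$\epsilon>0$ let $p_\epsilon\in\gamma$ be nearest to
$x\cos\epsilon+u\sin\epsilon$. Since $d\le\vartheta$ and
$\ip x{p_\epsilon}\le\cos\vartheta$, we have
\[
\cos\vartheta\le\ip x{p_\epsilon}\cos\epsilon+\ip u{p_\epsilon}\sin\epsilon
\le\cos\vartheta+\ip u{p_\epsilon}\sin\epsilon .
\]
Any limit point $p$ of the $p_\epsilon$ as $\epsilon\to0$ therefore lies in
$\cS(x)$ and satisfies $\ip up\ge0$. So every closed semicircle meets
$\cS(x)$.

\emph{No gap is shorter.} Otherwise let $P,Q\in\gamma$ be the endpoints of
a shorter gap, and put $m:=(P+Q)/|P+Q|$. Then $m\ne x$, and the geodesic
ray from $x$ through $m$ points at the middle of the gap. Take a spoke
through $m$, with foot $p$ and tip $c$. By (FGB),
\[
\ip c{P+Q}\le2\cos\vartheta=\ip x{P+Q},
\]
so $\dist(x,m)\le\dist(c,m)$. Consequently
\[
\vartheta\le\dist(x,p)\le\dist(x,m)+\dist(m,p)
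\le\dist(c,m)+\dist(m,p)=\vartheta .
\]
Thus $m$ lies on a great arc of length $\vartheta$ from $x$ to $p$. This
places the curve point $p$ in the middle of the gap, which is absurd.\qed

\medskip
If there are two gaps, then $x$ is the tip of exactly two spokes, and they
leave $x$ in opposite directions. If there is at most one gap, then
$\cS(x)$ contains a semicircle, and we call $x$ a \emph{hub}.

\emph{There are only finitely many hubs.} Indeed, each hub accounts for a
circular arc of length $\pi\sin\vartheta$ in $\gamma$. Different circles
share at most two points, a circle on $\Sp^2$ has only two centers, and
$\gamma$ has finite length.

\medskip\noindent
{\bf B. Chains of spokes.}\, If $z$ is not a hub, then \emph{all spokes
through $z$ lie on a single great circle, which we denote by $\ell(z)$}.
For $d(z)<\vartheta$ this holds because they have the same foot, by
\eqref{eq:spoke}. For $d(z)=\vartheta$ it was shown in Part A.

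\begin{cp*}
Let $I$ be a connected subset of a great circle $L$ that contains no hub,
and suppose that $\ell(z)=L$ for one point $z\in I$. Then any spoke
through $z$ extends to a chain of spokes on $L$ that covers $I$, joined
alternately foot to foot and tip to tip. In particular, $\ell=L$ on all of
$I$.
\end{cp*}

In fact, a spoke is always prolonged beyond its foot by the opposite
spoke. By Part A it is also prolonged beyond its tip, unless the tip is a
hub. Each step advances by $\vartheta$, so finitely many steps in the two
directions cover $I$.\qed

\medskip\noindent
{\bf C. The hemisphere of a hub.}\, We keep the notation $w$ for the
zigzag function, formed now with the given value of $\vartheta$.

\begin{hp*}
For every hub $x$ there is an open hemisphere $H_x$ with
$x\in\partial H_x$ such that
\begin{enumerate}
\item[\rm(a)] $\ell(z)$ is defined and passes through $x$ for all
$z\in H_x$ outside finitely many great circles;
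\item[\rm(b)] $d(z)=w(\dist(x,z))$ for all $z\in\overline{H_x}$.
\end{enumerate}
Moreover, $-x$ is a hub as well.
\end{hp*}

The few lines that establish this will follow once we have seen how it
settles the classification.

\medskip\noindent
{\bf Proof of Theorem \ref{thm:main}.}\,
Suppose first that there are two hubs $x$ and $y\ne\pm x$, and let $E$ be
the great circle through them. If $H_x$ and $H_y$ overlapped, then by (a)
their open intersection would contain a point $z\notin E$ for which
$\ell(z)$ passes through both $x$ and $y$. This would give
$z\in\ell(z)=E$. So the two open hemispheres are disjoint, and hence they
are the two sides of $E$.

Since $-x$ and $y$ are hubs lying in $\overline{H_x}$, formula (b) gives
$w(\pi)=w(\dist(x,y))=\vartheta$. So both $\pi$ and $\dist(x,y)$ are even
multiples of $\vartheta$, and in particular $\vartheta=\vartheta_n$ for
some $n$. After a rotation we have $\overline{H_x}=\Sp^w$ and
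$\overline{H_y}=\Sp^e$, with $x$ at $\alpha=0$ and $y$ at
$\alpha=2k\vartheta$ for some integer $k$. Now (b), applied to both hubs,
says that $d$ is the function \eqref{eq:model}. Hence
$\gamma=\beta^{n,k}$, where we may reduce $k$ modulo $n$. As $\gamma$ is
connected, \eqref{eq:gcd} gives $\gcd(k,n)=1$.

In the remaining case there is a point $x\in\Sp^2$ such that all hubs, if
there are any, belong to $\{x,-x\}$. Suppose that $L=\ell(p)$ misses
$\pm x$ for some $p\in\gamma$. Then $\ell=L$ on all of $L$ by (CP). Take
any point $z\notin L\cup\{\pm x\}$. Its component in
$\ell(z)\setminus\{\pm x\}$ is either a full great circle or a half great
circle from $x$ to $-x$, and in both cases it meets $L$. So (CP) gives
$z\in\ell(z)=L$, a contradiction. Thus every great circle normal to
$\gamma$ passes through $x$. This means $\ip{\gamma'}x=0$, so $\gamma$ is
a circle about $x$. From $\pi=d(x)+d(-x)\le2\vartheta\le\pi$ we conclude
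that $\vartheta=\pi/2$ and that $\gamma$ is a great circle, which is
$\beta^{1,0}$ up to rotation.

In either case $\gamma$ contains a semicircle of Euclidean radius
$\sin\vartheta$, so that $\triangle[\gamma]=\sin\vartheta$.\qed

\medskip
It remains to give the {\bf proof of (HP)}. Choose an open semicircle in
$\cS(x)$. The open half great circles from $x$ to $-x$ through its points,
which we call \emph{meridians}, fill an open hemisphere $H_x$. Each
meridian begins with a spoke whose tip is $x$. Since there are only
finitely many hubs, (CP) applies to all but finitely many meridians, and
this is (a). On these meridians the tips and feet of the chain alternate
at the distances $0,\vartheta,2\vartheta,\dots$ from $x$. So
\eqref{eq:spoke} gives (b) on a dense subset of $\overline{H_x}$, and
continuity gives it everywhere. Finally, if $-x$ were not a hub, then (CP)
would still apply to these meridians with the endpoint $-x$ added. The
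single great circle $\ell(-x)$ would then contain all of them, which is
impossible.\qed

\section{Final remark}\label{sec:4}

The local ingredients above have clear ancestors. Property (FGB), the
contact situations described by (GP), and the idea of walking along normal
geodesics in steps of $2\vartheta$ are due to Gerlach and von der Mosel
\cite{GvdMa,GvdMb}. The second half of (GP) amounts to their touching
principle. It is a relative of the convexity of normal cones of sets of
positive reach \cite{F59}, and testing the midpoint of a chord against an
empty ball is a familiar device in that subject; see, e.g., \cite{BLW19}.
Sukhorebska's planar argument \cite{S26} also follows normal geodesics up
to singular points, and finds half-planes of concentric semicircles there.
Her singular points are the endpoints of the extreme fibers, which must
first be identified as curves.

The shortcut lies in the global part. Counting the hubs by length lets us
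ignore the meridians that run into one, so we need no structure theory for
the set $\{d=\vartheta\}$ and no induction over the semicircles of a
stack. The uniqueness of $\ell(z)$ then does the rest. It makes the
hemispheres complementary, it forces the value of $\vartheta$, and it
shows that the hubs we need exist. In \cite{GvdMa}, that last step is
where the fixed point theorem is used.

We have not discussed open ropes, which lie outside Theorem
\ref{thm:main} and are treated in \cite{GvdMb}. Nor does the argument
reveal the shape of the longest ropes for $\vartheta\ne\vartheta_n$: their
spokes no longer cover the sphere, and a chain may simply stop.

\end{document}
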